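\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{ex}[theorem]{Example}
\newtheorem{cex}[theorem]{Counterexample}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\C}{\mathcal C}
\newcommand{\RR}{\mathcal R}
\newcommand{\GG}{\mathcal G}
\newcommand{\PP}{\mathbf P}
\newcommand{\1}{\mathbf 1}
\newcommand{\om}{\omega}
\newcommand{\eps}{\varepsilon}
\renewcommand{\kappa}{\varkappa}

\begin{document}

\title[The zero-one law without an invariant measure]{The zero-one law for frog processes without an invariant measure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The zero-one law of Kosygina and Zerner for recurrence of frogs in a random environment requires an equivalent invariant measure for the environment viewed from the particle. We remove this requirement whenever the mean number of frogs per site is finite. The result holds in every stationary ergodic irreducible environment on $\Z^d$, in particular in every elliptic i.i.d.\ one, and cluster by cluster in every unimodular environment. The moment condition is optimal: for each distribution with infinite mean and each $d\ge2$ there are ergodic conductances among which i.i.d.\ frog numbers with that distribution violate the law. We also characterize the environments in which no condition on the frog numbers is needed.
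\end{abstract}
\maketitle

\section{Introduction}
In a frog model each site $x$ of a countably infinite set $V$ carries $\eta(x)$ sleeping particles, called frogs. The frogs at one site $v$ are woken up and begin to walk, and every site that gets visited releases its own frogs. The site $v$ is recurrent if it is then visited by frogs from infinitely many different sites, and transient otherwise.

Zero-one laws for recurrence were obtained for walks with drift on $\Z$ in \cite{GS09}, for $d$-ary trees in \cite{HJJ17}, and in a general framework by Kosygina and Zerner \cite[Theorem 13]{KZ}.\footnote{Statements from \cite{KZ} are numbered as in the arXiv version.} Galton--Watson trees were treated later in \cite{MR19} and \cite{MW20}. The last three papers rely on a measure under which the environment seen from a moving frog keeps its distribution. In \cite{KZ} this is assumption (ID). For random walk in random environment (RWRE) it takes the form of an invariant probability measure equivalent to the static law \cite[Theorem 22]{KZ}. Even for i.i.d.\ environments such a measure is available only in special situations, for instance under ballisticity conditions \cite{BCR16}, \cite{Per22}, and it need not exist \cite{Sab13}. By \cite[Counterexample 24]{KZ}, in which $E[\log_+\eta(0)]=\infty$, the assumption cannot simply be omitted.

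We determine when it can be omitted. The general result is Theorem \ref{main}; here we state its main consequence and three results on sharpness. Throughout, given $\eta$ and a possibly random stochastic matrix $\kappa$ on $V$, the frogs are independent Markov chains with transition matrix $\kappa$. The communicating classes of $\kappa$ are called \emph{clusters}, and $x$ is \emph{occupied} if $\eta(x)\ge1$. As in \cite{KZ}, the \emph{zero-one law} says that either a.s.\ all sites are transient, or a.s.\ all occupied sites in infinite clusters are recurrent.

\begin{theorem}[\bf Finite mean]\label{mean}
Let $(\eta,\kappa)$ be stationary and ergodic under the shifts of $\Z^d$, $d\ge1$, with a.s.\ at most one infinite cluster. If $E[\eta(0)]<\infty$ then the zero-one law holds.
\end{theorem}

No ellipticity, mixing, reversibility or bound on the jumps is assumed, and $\eta$ may depend on $\kappa$. Without ergodicity and uniqueness the law still holds separately in each cluster of almost every environment, see Theorem \ref{main}. One might hope that the moment condition is superfluous for i.i.d.\ frog numbers which are independent of $\kappa$. In fact, it cannot be weakened at all.

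\begin{theorem}[\bf Infinite mean]\label{sharp}
Let $d\ge2$ and let $\nu$ be any distribution on $\N_0$ with infinite mean. There are stationary and ergodic conductances $c(\{x,y\})\in(0,\infty)$ on the nearest-neighbor edges of $\Z^d$ with the following property. If $\kappa(x,y)=c(\{x,y\})/q(x)$, where $q(x)=\sum_y c(\{x,y\})$, and the $\eta(x)$ are i.i.d.\ with law $\nu$ and independent of $c$, then
\[0<P[0\text{ is recurrent}]<P[\eta(0)\ge1].\]
\end{theorem}

Thus, for $d\ge2$, i.i.d.\ frog numbers obey the zero-one law in every independent stationary ergodic irreducible environment if and only if their mean is finite. The next two theorems answer the opposite question, in which the motion is fixed and the frog numbers vary. Let $h(x,y)$ be the probability, given $\kappa$, that the chain started at $x$ ever visits $y$.

\begin{theorem}[\bf RWRE]\label{rwre}
Let $\kappa$ be stationary, ergodic and a.s.\ irreducible on $\Z^d$. The zero-one law holds for every $\eta$ such that $(\eta,\kappa)$ is stationary and ergodic if and only if
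\begin{equation}\label{cons}
\sum_{x\in\Z^d}h(x,0)=\infty\quad\text{a.s.}
\end{equation}
\end{theorem}

If $\kappa$ is deterministic and is preserved by a group $\Phi$ of permutations of $V$, then the $\Phi$-orbit of the walker's position is again a Markov chain, the \emph{factor chain}.

\begin{theorem}[\bf Markov chains with symmetries]\label{sym}
Let $\kappa$ be deterministic, irreducible and preserved by a group $\Phi$ all of whose orbits are infinite. The zero-one law holds for every independent family $(\eta(x))_{x\in V}$ whose laws are constant on orbits if and only if the factor chain is recurrent.
\end{theorem}

Sufficiency of \emph{positive} recurrence is \cite[Theorem 16]{KZ}.

The idea behind Theorem \ref{mean} is as follows. As in \cite{KZ}, the task is to show that an additional, independent frog hits the set of recurrent sites. We derive this from recurrence itself. If there are recurrent sites, then waking up all frogs sends infinitely many of them through each site of the cluster. Suppose that a walker could leave some stationary subset of the cluster forever. Then a positive density of sites would each be the last point of this subset for infinitely many frogs. But a frog has at most one last point, and the frogs have finite density. This is a mass-transport form of Hopf's decomposition of a Markov operator into a conservative and a dissipative part \cite{Hop54}, \cite{Fog69}. In that language, (\ref{cons}) says that the environment viewed from the particle is conservative.

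Our results leave open the case of i.i.d.\ environments combined with frog numbers of infinite mean. By Theorem \ref{rwre}, it would be settled by a positive answer to the following question.

\begin{problem}
Does every elliptic i.i.d.\ environment on $\Z^d$ satisfy (\ref{cons})?
\end{problem}

\textbf{Organization of the paper.} Section \ref{s2} sets up the model and formulates Theorem \ref{main}, which is proved in Section \ref{s3}. Theorems \ref{mean}, \ref{rwre} and \ref{sym} are derived in Section \ref{s4}, where we also recover Theorems 1, 2, 16 and 22 of \cite{KZ}. Section \ref{s5} proves Theorem \ref{sharp}, using a random forest described in the appendix.

\section{The model and the main result}\label{s2}
An \emph{environment} is a pair $\om=(\eta,\kappa)$, where $\eta\in\N_0^V$ and $\kappa$ is a stochastic matrix on $V$. Under $P^\om$ the trajectories $S(x,i)$, $x\in V$, $i\ge1$, are independent Markov chains with matrix $\kappa$, and $S(x,i)$ starts at $x$. Those with $i\le\eta(x)$ are the frogs from $x$. The environment is random, and $P$ denotes the joint law of $\om$ and the trajectories.

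Write $x\to y$ if some frog from $x$ visits $y$. Let $W^v$ be the set of all $y$ for which there is a chain $v=x_0\to\dots\to x_m=y$ with $m\ge0$. The event that $v$ is \emph{recurrent} is
\[R_v:=\{x\to v\text{ for infinitely many }x\in W^v\}.\]
This agrees with \cite[Definition 7]{KZ}.

Given $\om$, let $\PP_x$ be the law of a single chain $(X_j)_{j\ge0}$ with matrix $\kappa$ and $X_0=x$. Put $G(x,y):=\sum_{j\ge0}\kappa^j(x,y)$ and, for $A\subseteq V$,
\[h_A(x):=\PP_x[\exists j\ge0:\ X_j\in A],\qquad h(x,y):=h_{\{y\}}(x).\]
The cluster of $z$ is $\C(z):=\{x: h(x,z)h(z,x)>0\}$. It is \emph{closed} if the chain cannot leave it. We also need the escape probability
\[e_A(z):=\PP_z[\forall j\ge1:\ X_j\notin A\cap\C(z)].\]

\begin{defi}
The \textbf{quenched zero-one law} holds if for a.e.\ $\om$ and every cluster $C$, either $P^\om[R_v]=0$ for all $v\in C$, or $P^\om[R_v]=1$ for all occupied $v\in C$.
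\end{defi}

Call a set $W\subseteq V$ \emph{rich in the cluster} $C$ if
\[\sum_{x\in W\cap C}\min\{1,\eta(x)h(x,z)\}=\infty\]
for some $z\in C$. Since $h(x,y)\ge h(x,z)h(z,y)$, this then holds for all $z\in C$. A cluster is \emph{rich} if it is rich in itself. Rich clusters contain infinitely many occupied sites.

Permutations of $V$ act on environments by relabeling the sites. A measurable function of $\om$ and finitely many sites is \emph{invariant} if it does not change when the same permutation is applied to all of its arguments. An \emph{invariant set} is a set $A=A(\om)\subseteq V$ such that $\1_{x\in A(\om)}$ is invariant. No symmetry of the law of $\om$ is implied by these terms. The condition which replaces (ID) is the following return property.
\[\tag{RET}
\begin{tabular}{l}
For every invariant set $A$, a.s.\ $e_A(z)=0$\\
for all $z\in A$ whose cluster is rich.
\end{tabular}\]
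It restricts the motion only in rich clusters, and this is what allows us to verify it by mass transport. We call $\om$ \emph{unimodular} with root $o\in V$ if
\[\tag{MT}
E\Big[\sum_{y\in V}F(\om,o,y)\Big]=E\Big[\sum_{y\in V}F(\om,y,o)\Big]\quad\text{for all invariant }F\ge0,\]
see \cite{Hag97}, \cite{AL07}. If $V$ is a countable group with identity $o$ and $\om$ is stationary under left translations, then (MT) holds because $E[F(\om,o,y)]=E[F(\om,y^{-1},o)]$. It also holds for every unimodular random network in the sense of \cite{AL07}, once its vertices are labeled by $V$ so that the root gets the label $o$. Two more conditions are needed only to pass from the quenched law to the zero-one law of the introduction.
\[\tag{UC}\text{A.s.\ there is at most one infinite cluster.}\]
\[\tag{ERG}\text{Every invariant event for $\om$ has probability $0$ or $1$.}\]

\begin{theorem}[\bf Zero-one law]\label{main}\
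\begin{itemize}
\item[(a)] {\rm(MT)} and $E[\eta(o)]<\infty$ imply {\rm(RET)}.
\item[(b)] {\rm(RET)} implies the quenched zero-one law.
\item[(c)] {\rm(RET)}, {\rm(UC)} and {\rm(ERG)} imply the zero-one law.
\end{itemize}
\end{theorem}

\begin{remark}
The framework of \cite[Theorem 13]{KZ} also admits frogs which do not share a transition matrix. In that generality (ID) cannot be traded for stationarity and a finite mean, see Counterexample \ref{two}. Nor can (MT) be replaced by invariance under a transitive group, see Counterexample \ref{tree}.
\end{remark}

\section{Proof of Theorem \ref{main}}\label{s3}
\begin{lemma}\label{rich}
For every $\om$ and $v$, $P^\om$-a.s.\ $R_v$ occurs iff $W^v$ is rich in $\C(v)$.
\end{lemma}
\begin{proof}
Fix an enumeration of $V$ and set $x_1:=v$. Given $x_1,\dots,x_n$, let $x_{n+1}$ be the first site in the enumeration which is not yet listed and is visited by a frog from $x_1,\dots,x_n$. Stop if there is none. A site has finitely many predecessors in the enumeration, so this procedure lists all of $W^v$.

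The frogs from $x_1,\dots,x_{n-1}$ determine $x_n$, and given these frogs, those from $x_n$ have their original law. Hence the conditional probability of $\{x_n\to v\}$ is $\pi(x_n)$, where $\pi(x):=1-(1-h(x,v))^{\eta(x)}$. By L\'evy's conditional Borel--Cantelli lemma, a.s.\ $R_v$ occurs iff $\sum_{x\in W^v}\pi(x)=\infty$. Now
\[(1-e^{-1})\min\{1,\eta(x)h(x,v)\}\le\pi(x)\le\min\{1,\eta(x)h(x,v)\}.\]
Finally, a.s.\ $h(v,x)>0$ for all $x\in W^v$, so only sites of $\C(v)$ contribute to the sum.
\end{proof}

\begin{lemma}\label{io}
Let $C$ be a closed cluster and let $A\cap C\ne\emptyset$. If $e_A(z)=0$ for all $z\in A\cap C$, then for all $x\in C$ the chain visits $A$ infinitely often $\PP_x$-a.s.
\end{lemma}
\begin{proof}
For $x\in A\cap C$ this follows from the strong Markov property. Any other $x\in C$ is reached from $A\cap C$ with positive probability, so the Markov property gives the claim for $x$ as well.
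\end{proof}

We shall also use the identity
\begin{equation}\label{lap}
h_A(x)-\sum_y\kappa(x,y)h_A(y)=\1_{x\in A}\,\PP_x[\forall j\ge1:\ X_j\notin A],
\end{equation}
obtained by conditioning on the first step. If $\C(x)$ is closed, its right-hand side equals $\1_{x\in A}\,e_A(x)$.

In the next lemma the sites carry additional random weights $\zeta(x)\in[0,\infty)$, which are relabeled along with $\om$. We use the convention $0\cdot\infty=0$.

\begin{lemma}[\bf Last visits]\label{hopf}
Suppose that $(\om,\zeta)$ satisfies {\rm(MT)} and $E[\zeta(o)]<\infty$. Then for every invariant set $A$, a.s.\ $e_A(z)=0$ for all $z\in A$ such that
\begin{equation}\label{flux}
\sum_{x\in\C(z)}\zeta(x)G(x,z)=\infty.
\end{equation}
\end{lemma}
\begin{proof}
Consider the invariant function
\[F(x,z):=\zeta(x)\,\1_{z\in A\cap\C(x)}\,G(x,z)\,e_A(z).\]
For $z\in A\cap\C(x)$,
\[G(x,z)e_A(z)=\sum_{j\ge0}\PP_x[X_j=z,\ \forall k>j:\ X_k\notin A\cap\C(x)].\]
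The events on the right are disjoint for different pairs $(j,z)$. Therefore $\sum_zF(o,z)\le\zeta(o)$, and by (MT) $\sum_xF(x,o)<\infty$ a.s. In other words, a.s.\ $o$ does not belong to $B:=\{z:\sum_xF(x,z)=\infty\}$. Applying (MT) to the function $(x,z)\mapsto\1_{z\in B}$ gives $E[\#B]=0$. But every $z\in A$ with $e_A(z)>0$ and (\ref{flux}) lies in $B$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
(a) Apply Lemma \ref{hopf} with $\zeta=\eta$. Since $G\ge h$, every site of a rich cluster satisfies (\ref{flux}).

(b) We use (RET) only for countably many invariant sets: $V$ itself, the sets $\{r\ge a\}$ of Step 2, and the sets $A_{n,m}$ of Step 4. Fix $\om$ outside the union of the corresponding null sets, and let $C$ be a cluster. If $C$ is not rich then $P^\om[R_v]=0$ for all $v\in C$ by Lemma \ref{rich}. So let $C$ be rich and put $R_C:=\bigcup_{z\in C}R_z$. The proof has four steps.

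{\em Step 1: The cluster is closed.} Suppose that $z\in C$, $y\notin C$ and $\kappa(z,y)>0$. Then $C$ cannot be reached from $y$, so $e_V(z)\ge\kappa(z,y)>0$, contrary to (RET). Thus $C$ is closed. By (RET) and Lemma \ref{io}, each of our countably many invariant sets which meets $C$ is a.s.\ visited infinitely often from every starting point in $C$.

{\em Step 2: If the cluster contains recurrent sites, an independent walk hits one.} Let $\RR$ be the random set of all recurrent sites and let
\[r(x):=E^\om[h_{\RR}(x)].\]
This is an invariant function of $(\om,x)$ with values in $[0,1]$. It is superharmonic by (\ref{lap}). Let $a$ be rational and suppose that $\{r\ge a\}$ meets $C$. By Step 1 this set is a.s.\ hit from any $x\in C$, and optional stopping gives $r(x)\ge a$. Hence $r$ is constant on $C$. Since $C$ is closed, taking expectations in (\ref{lap}) with $A=\RR$ yields
\[E^\om\big[\1_{x\in\RR}\,e_{\RR}(x)\big]=r(x)-\sum_y\kappa(x,y)r(y)=0\qquad\text{for all }x\in C.\]
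Therefore, by Lemma \ref{io},
\begin{equation}\label{hit}
h_{\RR}\equiv1\text{ on }C\qquad P^\om\text{-a.s.\ on }R_C.
\end{equation}

{\em Step 3: For every occupied $v\in C$ the events $R_v$ and $R_C$ agree a.s.} We adapt the extra frog argument of \cite[Section 3]{KZ}. Let $S(v,0)$ be one more independent trajectory from $v$. For $i=0,1$ let $W_i$ be the set $W^v$ in the configuration in which the first frog from $v$ follows $S(v,i)$ and all other frogs are unchanged. Let $Q_i$ be the event that $W_i$ is rich in $C$. Then $W_1=W^v$, and $Q_1=R_v$ a.s.\ by Lemma \ref{rich}.

By (\ref{hit}), a.s.\ on $R_C$ the path $S(v,0)$ visits some $z\in\RR\cap C$. By Lemma \ref{rich}, $W^z$ is rich in $C$. We claim that $W^z\subseteq W_0\cup W_1$. Take a chain from $z$ to $y\in W^z$. If it contains $v$, then $y\in W_1$. If not, it is also a chain in the configuration defining $W_0$, and $z\in W_0$ gives $y\in W_0$. Consequently one of $W_0$, $W_1$ is rich in $C$. Thus $R_C\subseteq Q_0\cup Q_1$ a.s.

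Let $\GG$ be generated by all trajectories other than $S(v,0)$ and $S(v,1)$. Given $\GG$, the event $Q_0$ is independent of $R_C\setminus Q_1$ and has the same probability as $Q_1$. Hence a.s.
\[0=P^\om[(R_C\setminus Q_1)\cap Q_0^c\,|\,\GG]=P^\om[R_C\setminus Q_1\,|\,\GG]\,P^\om[Q_1^c\,|\,\GG]\ge P^\om[R_C\setminus Q_1\,|\,\GG]^2.\]
So $R_C\subseteq R_v$ a.s. The other inclusion is trivial.

{\em Step 4: The event $R_C$ has probability $0$ or $1$.} If $\kappa$ is recurrent on $C$, then every frog from $C$ a.s.\ visits all of $C$. As $C$ has infinitely many occupied sites, $P^\om[R_C]=1$. So assume that $\kappa$ is transient on $C$. For $w\in V$ and $n\ge1$ define the finite set
\[B_n(w):=\{y:\ \kappa^j(w,y)\ge1/n\text{ for some }0\le j\le n\}.\]
Let $Y_n(w)$ be the conditional $P^\om$-probability of $R_w$ given the trajectories starting in $B_n(w)$, and put
\[\eps_n(w):=E^\om\big[|\1_{R_w}-Y_n(w)|\big]=2E^\om\big[Y_n(w)(1-Y_n(w))\big].\]
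This is the probability that $\1_{R_w}$ changes when the trajectories starting outside $B_n(w)$ are resampled. In particular, it is a measurable and invariant function of $(\om,w)$. The sets $B_n(w)$ increase to $\{y:h(w,y)>0\}$, and the frogs from this set a.s.\ determine $R_w$. So $\eps_n(w)\to0$ by martingale convergence. Define
\[A_{n,m}:=\{w:\ \eta(w)\ge1,\ \eps_n(w)\le1/m\},\qquad n,m\ge1.\]

Fix an occupied $v\in C$ and $m\ge1$, and choose $n$ with $v\in A_{n,m}$. We claim that there is a $w\in A_{n,m}\cap C$ with $B_n(w)\cap B_n(v)=\emptyset$. Otherwise, from each site of $A_{n,m}\cap C$ the chain would visit $B_n(v)$ within $n$ steps with probability at least $1/n$. Then
\[\frac1n\sum_{j\ge0}\PP_v[X_j\in A_{n,m}]\le(n+1)\sum_{y\in B_n(v)}G(v,y)<\infty,\]
contradicting Step 1.

For such a $w$ the variables $Y_n(v)$ and $Y_n(w)$ are independent and take values in $[0,1]$. By Step 3 both have mean $P^\om[R_C]$ and are within $1/m$ of $\1_{R_C}$ in $L^1$. Therefore
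\[P^\om[R_C]-P^\om[R_C]^2=E^\om\big[\1_{R_C}\1_{R_C}-Y_n(v)Y_n(w)\big]\le2/m.\]
Letting $m\to\infty$ completes Step 4. Steps 3 and 4 prove (b).

(c) The event that $P^\om[R_v]>0$ for some $v$ is invariant. If it has probability $0$, then a.s.\ all sites are transient. Otherwise it has probability $1$ by (ERG). By Lemma \ref{rich} the cluster of such a $v$ is infinite, and by (UC) it is the only infinite cluster. Now apply (b).
\end{proof}

\section{The scope of Theorem \ref{main}}\label{s4}
The necessity statements in Theorems \ref{rwre} and \ref{sym} both come from placing very many frogs on a set which the walk can leave forever.

\begin{lemma}\label{conv}
Let $\kappa$ be a.s.\ irreducible and let $A\subseteq V$ be an a.s.\ infinite set depending measurably on $\kappa$. Suppose that $H:=\{v\in A,\ e_A(v)>0\}$ has positive probability. Then there are i.i.d.\ positive integers $\xi(x)$, independent of $\kappa$, such that for $\eta=\xi\1_A$,
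\[0<P[R_v]<P[\eta(v)\ge1].\]
\end{lemma}
\begin{proof}
Let $P'$ be the law of $\kappa$ and the trajectories conditioned on $H$. Choose finite sets $\{v\}=V_0\subset V_1\subset\dots$ such that
\[P'\big[\#(A\cap V_k\setminus V_{k-1})<(k+3)2^k\big]\le2^{-k-3}\qquad(k\ge1).\]
By irreducibility there are integers $1\le m_0<m_1<\dots$ such that, with $P'$-probability at least $1-2^{-k-3}$, for each $x\in V_k$ the paths $S(x,1),\dots,S(x,m_k)$ together cover $V_{k+1}$. Let $\xi(x)$ equal $m_k$ with probability $2^{-k-1}$, $k\ge0$.

For $k\ge1$, the conditional probability given $H$ that no $x_k\in A\cap V_k\setminus V_{k-1}$ has $\xi(x_k)\ge m_k$ is at most
\[2^{-k-3}+(1-2^{-k})^{(k+3)2^k}\le2^{-k-2}.\]
So with conditional probability at least $1/2$ all the $x_k$ exist and all the coverings occur. With $x_0:=v$ we then have $x_k\to x_{k+1}$ and $x_k\to v$ for all $k\ge0$. Hence $P[R_v]>0$.

On the other hand, on $H$ the site $v$ is occupied, and with $P^\om$-probability $e_A(v)^{\xi(v)}>0$ its frogs wake up no others. Since $R_v\subseteq\{\eta(v)\ge1\}$, the second inequality follows.
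\end{proof}

\subsection{Markov chains with symmetries}
\begin{proof}[Proof of Theorem \ref{sym}]
Let the factor chain be recurrent and let $A$ be an invariant set. The law of $\om$ is $\Phi$-invariant, so $u(x):=E[h_{A(\om)}(x)]$ is constant on orbits. By (\ref{lap}) it induces a bounded superharmonic function of the factor chain. This chain is irreducible and recurrent, so $u$ is constant. Then (\ref{lap}) gives $E[\1_{x\in A}\,e_A(x)]=0$ for all $x$, which proves (RET). Condition (UC) is trivial. Condition (ERG) follows from \cite[Proposition 27]{KZ}: if a product measure is invariant under a permutation group with infinite orbits, then all events invariant under this group are trivial. Theorem \ref{main}(c) applies.

If the factor chain is transient, then the orbit $A$ of any site $v$ satisfies $e_A(v)>0$. The frog numbers given by Lemma \ref{conv} are independent, their laws are constant on orbits, and they violate the zero-one law.
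\end{proof}

\begin{ex}[\bf The comb]
Theorem \ref{sym} contains \cite[Theorems 1 and 16]{KZ}. For the comb of \cite[Example 18]{KZ}, the factor chain is the walk on $\N_0$ which moves from $y$ to $y+1$ with probability $p_2$ and to $(y-1)\vee0$ otherwise. In \cite{KZ} the zero-one law is proved for $p_2<1/2$ and a counterexample is given for $p_2>1/2$. Theorem \ref{sym} shows that the law holds in the remaining case $p_2=1/2$.
\end{ex}

\subsection{Random environments}
\begin{proof}[Proof of Theorem \ref{mean}]
Stationarity gives (MT). Invariant events are in particular shift invariant, so (ERG) holds. Apply parts (a) and (c) of Theorem \ref{main}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{rwre}]
If (\ref{cons}) holds, then a.s.\ every $z$ satisfies (\ref{flux}) with $\zeta\equiv1$. Lemma \ref{hopf} gives (RET) for any jointly stationary $\eta$, and Theorem \ref{main}(c) applies.

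Suppose that (\ref{cons}) fails, and let
\[m(z):=\sum_xG(x,z)=G(z,z)\sum_xh(x,z).\]
On the event that the sum in (\ref{cons}) is finite, $\kappa$ is transient, since otherwise $h\equiv1$. Hence $P[m(0)\le L]>0$ for some $L<\infty$. By ergodicity $A:=\{z:m(z)\le L\}$ is a.s.\ infinite. By (MT),
\[E\Big[\sum_{z\in A}G(0,z)\Big]=E[m(0);\,0\in A]\le L.\]
So the chain a.s.\ visits $A$ only finitely often. By Lemma \ref{io}, a.s.\ some $z\in A$ has $e_A(z)>0$, and therefore Lemma \ref{conv} applies to some $v$. The resulting pair $(\eta,\kappa)$ is stationary and ergodic, being a factor of the product of an i.i.d.\ field and an ergodic one.
\end{proof}

\begin{remark}
For nearest-neighbor walks on $\Z$ as in Theorem \ref{rwre}, condition (\ref{cons}) always holds. Indeed, the set $A$ above is unbounded in both directions, so a transient nearest-neighbor path visits it infinitely often. This is why Theorem \ref{sharp} needs $d\ge2$.
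\end{remark}

\begin{ex}[\bf Invariant measures]
In \cite[Theorem 22]{KZ}, $\om$ is stationary and ergodic, (UC) holds, and the environment viewed from the particle has an invariant probability measure whose density $f$ with respect to the law of $\om$ is positive exactly on $\{\#\C(0)=\infty\}$. Let $\zeta(x)$ be $f$ evaluated at $\om$ shifted by $x$. Then $E[\zeta(0)]=1$, the set $\{\zeta>0\}$ is the infinite cluster, and invariance means that $\sum_x\zeta(x)\kappa(x,z)=\zeta(z)$ a.s. Hence (\ref{flux}) holds on the infinite cluster, and Lemma \ref{hopf} gives (RET). So that theorem, and with it \cite[Theorem 2]{KZ}, is a special case of Theorem \ref{main}(c).
\end{ex}

\begin{cex}[\bf Transitive, but not unimodular]\label{tree}
Let $V$ be the tree in which every vertex has one parent and four children. Each vertex independently declares a uniformly chosen child to be its favorite. Let $\ell(x)\ge0$ be the distance from $x$ to the first non-favorite on its ancestral line, $x$ included. If $\ell(x)=0$, the chain moves from $x$ to the parent with probability $1/2$ and to each child with probability $1/8$. If $\ell(x)\ge1$, it moves to the favorite child with probability $1-2^{-\ell(x)}$ and otherwise to a uniformly chosen other neighbor. Let $\eta\equiv10$. This environment is irreducible, and its law is invariant under the transitive group of automorphisms which preserve the parent relation.

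Let $\ell(v)=0$. All frogs on the line of favorites issuing from $v$ follow this line forever with probability
\[8^{-10}\prod_{n\ge1}(1-2^{-n})^{10(n+1)}>0.\]
Hence $P^\om[R_v]<1$. On the other hand, starting from $v$, use only the first steps of the first nine frogs of each site, and only steps to non-favorite children. The sites reached in this way form a Galton--Watson tree with bounded offspring of mean $3(1-(7/8)^9)>2$. With positive probability its $n$-th generation has at least $2^n$ members for all large $n$. The tenth frog of each such member independently goes straight to $v$ with probability $2^{-n}$. By the second Borel--Cantelli lemma $P^\om[R_v]>0$. So the quenched zero-one law fails.
\end{cex}

\section{Failure of the zero-one law for infinite mean}\label{s5}
We use two interlaced forests. Similar forests underlie the counterexample to the directional zero-one law in \cite[Section 3]{ZM01}, and conductances which grow along one-ended trees appear in \cite{BD10} and \cite{BS13}. The plan of making one region recurrent and another one confining is that of \cite[Counterexample 24]{KZ}. Here, however, both regions carry the same i.i.d.\ frog numbers, whose mean may diverge arbitrarily slowly.

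\begin{lemma}\label{forest}
For $d\ge2$ there are a random partition $\Z^d=V'\cup V''$ and a random map $p:\Z^d\to\Z^d$, jointly stationary and ergodic, such that $P[0\in V']=1/2$ and a.s.\ the following hold. For every $x$, the site $p(x)$ is a neighbor of $x$ in the same part of the partition; $p$ has no cycles; and every set
\[T(x):=\{y:\ p^n(y)=x\text{ for some }n\ge0\}\]
is finite.
\end{lemma}

The proof is in Appendix \ref{app}. We call the edges $\{x,p(x)\}$ \emph{forest edges}, and $x_n:=p^n(0)$, $n\ge0$, \emph{the ray}. Put $D(x):=\#T(x)$ and note that $D(p(x))>D(x)$.

We need two facts about networks \cite[Chapter 2]{LP16}. First, for a walk started at $a$ and stopped at $b$, the expected number of visits to $y$ divided by $q(y)$ is the voltage at $y$ when a unit current flows from $a$ to the grounded site $b$. Second, $G(y,y)/q(y)$ is the effective resistance from $y$ to infinity. It is at least the reciprocal of the total conductance of the edges leaving any finite set which contains $y$.

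\begin{proof}[Proof of Theorem \ref{sharp}]
Edges outside the forest get conductance $1$. We write $c(x)$ for the conductance of $\{x,p(x)\}$. It will be a fixed function of $D(x)$, $D(p(x))$ and $\1_{x\in V'}$, so the conductances are stationary and ergodic. We take $\eta$ independent of the forest and the partition.

{\em Step 1: Confinement in $V''$.} Choose $1\le s_1\le s_2\le\dots$ such that a sum of $n$ independent variables with law $\nu$ exceeds $s_n$ with probability at most $2^{-n}$. Set $\gamma(0):=1$ and $\gamma(n):=2d\,2^ns_n\gamma(n-1)$, and let
\[c(x):=\gamma(D(x))\qquad\text{for }x\in V''.\]
All other edges at $x\in V''$ have conductance at most $\gamma(D(x)-1)$. Therefore
\[\kappa(x,p(x))\ge1-2^{-D(x)}/s_{D(x)}.\]
Suppose that $0\in V''$. Since $D(x_{n-1})\ge n$, the $P^\om$-probability that all frogs starting on the ray follow it forever is at least
\[\prod_{n\ge1}\big(1-2^{-n}/s_n\big)^{\eta(x_0)+\dots+\eta(x_{n-1})}.\]
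By the Borel--Cantelli lemma the exponent is a.s.\ at most $s_n$ for large $n$, so the product is a.s.\ positive. If all these frogs follow the ray, then $0$ is transient. Hence $P[R_0]<P[\eta(0)\ge1]$.

{\em Step 2: The conductances in $V'$.} The function
\[\psi(t):=1-\sum_{n\ge0}\nu(n)(1-t)^n,\qquad t\in[0,1],\]
is increasing and concave, and $\psi(0)=0$. As $\nu$ has infinite mean, $\psi(t)/t\to\infty$ for $t\downarrow0$. Put $a_k:=2^{k+4}d$ for $k\ge1$, so that $\sum_k1/a_k=1/(16d)$. Let $N_1:=1$. Given $N_k$, choose $m_k\ge N_k$ such that
\begin{equation}\label{mk}
n\,\psi\Big(\frac1{a_kn}\Big)\ge2dN_k\qquad\text{for all }n\ge m_k.
\end{equation}
Then choose $N_{k+1}>m_k$ so large that
\begin{equation}\label{Nk}
P[\exists n:\ m_k\le D(x_n)<N_{k+1}]\ge1-2^{-k}.
\end{equation}
This is possible because $D(x_n)$ is finite and tends to infinity. Say that $x$ has \emph{level} $k$ if $N_k\le D(x)<N_{k+1}$, and that $x$ is a \emph{top} if $p(x)$ has a higher level than $x$. For $x\in V'$ of level $k$ define
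\[c(x):=\begin{cases}a_kD(x)&\text{if $x$ is a top,}\\ b_k:=a_k^2N_{k+1}^3&\text{otherwise.}\end{cases}\]

From now on fix a forest with $0\in V'$. For each level $k$ which occurs on the ray, let $t_k$ be the top of level $k$ on the ray, and put
\[\Lambda_k:=\{y\in T(t_k):\ D(y)\ge N_k\}.\]
By (\ref{Nk}) and the Borel--Cantelli lemma we may assume that for all large $k$ the site $t_k$ exists and $D(t_k)\ge m_k$. The sets $\Lambda_k$ are disjoint. Each is a subtree which contains $t_k$, has fewer than $N_{k+1}$ sites, and whose forest edges all have conductance $b_k$. The rest of $T(t_k)$ consists of subtrees with fewer than $N_k$ sites, at most $2d-1$ of which are attached to any site of $\Lambda_k$. Hence
\begin{equation}\label{size}
\#\Lambda_k\ge\frac{D(t_k)}{2dN_k}.
\end{equation}

{\em Step 3: With probability at least $1/2$, the walk $X$ from $0$ covers all the $\Lambda_k$.} Let $Y$ be the walk from $0$ in the network which consists of the forest edges only. Let $\tilde q(y)$ be the total conductance of the forest edges at $y$. The sets $T(x_n)$ are finite, so $Y$ passes through every site of the ray. A unit current from $0$ to $x_N$ flows along the ray. Letting $N\to\infty$, we see that the expected number of visits of $Y$ to $y$ is $\tilde q(y)g(y)$, where
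\[g(y):=\sum_{n:\ y\in T(x_n)}\frac1{c(x_n)}.\]
The ray has at most $N_{k+1}$ sites of level $k$, and at most one of them is a top. Therefore
\[\sum_yg(y)=\sum_{n\ge0}\frac{D(x_n)}{c(x_n)}\le\sum_{k\ge1}\Big(\frac1{a_k}+\frac{N_{k+1}^2}{b_k}\Big)\le\frac1{8d}.\]
In particular, $Y$ is transient. Couple $X$ and $Y$ so that they agree until $X$ uses an edge outside the forest. At a visit to $y$ this happens with probability at most $2d/\tilde q(y)$. So the two walks ever separate with probability at most $2d\sum_yg(y)\le1/4$. It follows that $X$ is transient as well.

Let $y\in\Lambda_k$. The forest path from $t_k$ to $y$ has resistance $\rho\le N_{k+1}/b_k$. By the gambler's ruin formula, the probability that $Y$, once at $t_k$, reaches $p(t_k)$ before $y$ is
\[\frac{\rho}{\rho+1/c(t_k)}\le\frac{a_kN_{k+1}^2}{b_k}.\]
Summing over $y$ and $k$, the probability that $Y$ misses a site of $\bigcup_k\Lambda_k$ is at most $\sum_ka_kN_{k+1}^3/b_k=\sum_k1/a_k\le1/4$. This completes Step 3.

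{\em Step 4: Frogs from infinitely many sites of $\bigcup_k\Lambda_k$ visit $0$.} Let $y\in\Lambda_k$. The only forest edge leaving $T(t_k)$ is $\{t_k,p(t_k)\}$. So the edges leaving $T(t_k)$ have total conductance at most $(a_k+2d)D(t_k)\le2a_kD(t_k)$, and
\[\frac{G(y,y)}{q(y)}\ge\frac1{2a_kD(t_k)}.\]
Step 3 gives $h(0,y)\ge1/2$ and $G(0,0)<\infty$. By reversibility $q(y)G(y,0)=q(0)G(0,y)$, whence
\[h(y,0)=\frac{G(y,0)}{G(0,0)}=\frac{q(0)}{G(0,0)}\,h(0,y)\,\frac{G(y,y)}{q(y)}\ge\frac{\delta}{a_kD(t_k)},\]
where $\delta:=\min\{1,q(0)/(4G(0,0))\}>0$.

Given the forest, the events $\{y\to0\}$ are independent and have probabilities $\psi(h(y,0))$. By concavity, (\ref{size}) and (\ref{mk}), for all large $k$,
\[\sum_{y\in\Lambda_k}\psi(h(y,0))\ge\delta\,\frac{D(t_k)}{2dN_k}\,\psi\Big(\frac1{a_kD(t_k)}\Big)\ge\delta.\]
By the second Borel--Cantelli lemma, a.s.\ $y\to0$ for infinitely many $y\in\bigcup_k\Lambda_k$. If $0$ is occupied and its first frog covers all the $\Lambda_k$, then these sites lie in $W^0$. Together with Step 3 this gives
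\[P[R_0]\ge\tfrac12\,P[0\in V']\,P[\eta(0)\ge1]>0.\qedhere\]
\end{proof}

\begin{remark}
These environments are not uniformly elliptic. This cannot be avoided for all $\nu$: by \cite[Theorem 5]{KZ}, uniform ellipticity and sufficiently heavy tails make every occupied site a.s.\ recurrent.
\end{remark}

\begin{cex}[\bf Two kinds of frogs]\label{two}
Let $d=2$ and $\eta\equiv1$. Define the conductances of the forest edges in $V''$ as in Step 1 with $s_n=n$, and give all other edges conductance $1$. Frogs born in $V''$ walk among these conductances, while frogs born in $V'$ perform simple random walks. The model is stationary and ergodic, and every nearest-neighbor step has positive probability. Since planar simple random walk is recurrent, all sites of $V'$ are a.s.\ recurrent. By Step 1, sites of $V''$ are transient with positive probability. So Theorem \ref{mean} needs a common transition matrix.
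\end{cex}

\appendix
\section{Two interlaced forests}\label{app}
\begin{proof}[Proof of Lemma \ref{forest}]
We use coalescing walks and their dual, as in \cite{ZM01}. First let $d=2$. Independently for each $u\in2\Z^2$, let $(e,e')$ be $(e_1,e_2)$ or $(e_2,e_1)$ with probability $1/2$ each. Put $u$ and $u+e$ into $V'$, put $u+e'$ and $u+e+e'$ into $V''$, and define
\begin{align*}
p(u)&:=u+e,& p(u+e)&:=u+2e,\\
p(u+e+e')&:=u+e',& p(u+e')&:=u+e'-e.
\end{align*}
Then $p$ preserves $V'$ and $V''$. It increases the sum of the coordinates on $V'$ and decreases it on $V''$, so it has no cycles.

For $x\in2\Z^2$ let $Z_n$ be the number of sites $y$ with $p^{2n}(y)=x$. These sites lie on one antidiagonal of $2\Z^2$. Each has two possible preimages under $p^2$ on the next antidiagonal, and each of these is a preimage with probability $1/2$. So $(Z_n)$ is a nonnegative integer-valued martingale, and it is a.s.\ eventually constant. If $Z_n>0$, the leftmost possible preimage contributes to $Z_{n+1}$ a fair coin which is independent of the other contributions. Then $Z_{n+1}\ne Z_n$ with conditional probability at least $1/2$. Hence $Z_n=0$ eventually, and $T(x)$ is finite. The same argument applies to $x\in(1,1)+2\Z^2$. For every other $x$, the site $p(x)$ is of one of these two kinds, and $T(x)\subseteq T(p(x))$.

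The configuration is stationary and ergodic under $2\Z^2$. Translating it by an independent uniform element of $\{0,1\}^2$ makes it stationary and ergodic under $\Z^2$. For $d>2$ use the same configuration in every plane $\Z^2\times\{y\}$, $y\in\Z^{d-2}$.
\end{proof}

\end{document}
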